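# Equilibria of Polymatroid Games in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks, Klimm and Peis proved a sensitivity bound for separable convex optimization over integral polymatroids. They used it to compute pure Nash equilibria of polymatroid games with regular costs in pseudo-polynomial time. Polynomial algorithms for binary-encoded demands have since been found for affine latencies. We give a deterministic polynomial algorithm for all regular costs. It needs only rank oracles and comparisons of marginal costs. The same algorithm extends the sensitivity bound, with the same constants, from one optimizer to the equilibrium loads of any number of players. It also computes ε-equilibria of atomic splittable polymatroid games with player-specific convex latencies in time polynomial in log(1/ε). The main tool is a polynomial algorithm for finding zeros of substitutes maps. As a by-product, we approximate fixed points of order-preserving ℓ₁-nonexpansive maps in polynomial time.

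## 1. Introduction

### 1.1 The model

Let $\mathbb N=\{0,1,\dots\}$, and let $E=\{1,\dots,m\}$, $m\ge2$, be a set of resources. We write $\chi_e$ for the $e$-th unit vector and $y(U)=\sum_{e\in U}y_e$. Vector inequalities, including strict ones, are coordinatewise.

Each player $i\in\{1,\dots,n\}$ has a normalized, monotone, submodular function $f_i:2^E\to\mathbb N$ and a demand $d_i\in\{0,\dots,f_i(E)\}$. Her strategy set is
$$B_i(d_i)=\{y\in\mathbb N^E:\ y(U)\le f_i(U)\text{ for all }U\subseteq E,\ y(E)=d_i\}.$$
She has cost functions $C_{i,e}:\mathbb N^2\to\mathbb R$ with marginal costs $C^-_{i,e}(k;u)=C_{i,e}(k;u)-C_{i,e}(k-1;u)$. As in [1], the costs are *regular*:
$$C^-_{i,e}(k;u)\le C^-_{i,e}(k;u+1)\le C^-_{i,e}(k+1;u)\qquad(k\ge1,\ u\ge0).\tag{1}$$

Given a background load $t\in\mathbb N^E$, let $\Gamma(t,d)$ be the game in which player $i$ pays
$$\sum_{e\in E}C_{i,e}\Big(x_{i,e};\ t_e+\sum_{j\ne i}x_{j,e}\Big).$$
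Put $\ell(x)=\sum_i x_i$. "Equilibrium" always means pure Nash equilibrium. For $t=0$, these games are the polymatroid games of [1]. For $n=1$, they are the parametric optimization problems of [1].

The cost $k\,c(k+u)$ is regular when the latency $c$ is nondecreasing and convex. The cost $\sum_{j=1}^k c(j+u)$ is regular when $c$ is merely nondecreasing. The model therefore includes integer-splittable singleton games [2] and player-specific matroid congestion games [3].

Our algorithms use a value oracle for each $f_i$ and an oracle that compares two marginal costs of the same player. An oracle call counts as one step. All numbers are encoded in binary.

### 1.2 Previous results

Harks, Klimm and Peis [1] proved two main theorems.

* **Sensitivity.** Let $n=1$. For every optimum $x$ for $(t,d)$ and every $(t',d')$, there is an optimum $x'$ for $(t',d')$ with $\|x'-x\|_1\le2\|t'-t\|_1+|d'-d|$.
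* **Equilibria.** Every polymatroid game has an equilibrium. One can be computed in at most $n^2m\delta^3$ iterations, where $\delta=\max_i d_i$. This bound is exponential in the encoding length of the demands.

Takazawa [4] extended the sensitivity analysis to M♮-convex optimization. The best later algorithms that I know are listed below. In *atomic splittable* games, demands may be split fractionally.

| Source | Strategies | Costs | Result |
|---|---|---|---|
| Harks–Timmermans [5] | singletons | player-specific affine | polynomial time, integer and atomic splittable |
| Harks, November 2026 [6] | polymatroids | player-specific affine, positive slopes | polynomial time, integer and atomic splittable |
| Harks–Timmermans [7] | polymatroids, atomic splittable | convex, Lipschitz | ε-equilibrium in pseudo-polynomial time |
| Bhaskar–Lolakapuri [8] | parallel links, atomic splittable | convex | time exponential in $n$ or in $m$ |

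Harks [6] also proves proximity bounds under changes of packet sizes and ranks. He further shows that the atomic splittable equilibrium is unique for continuously differentiable, strictly increasing, convex latencies.

To my knowledge, no polynomial algorithm was known for general regular costs and binary demands, even for singleton strategies.

### 1.3 New results

Our main theorem strengthens both theorems of [1] without any further assumption.

**Theorem 1.** *Let $x$ be an equilibrium of $\Gamma(t,d)$, and let $(t',d')$ be new parameters. Let $W\ge2$ bound all entries of $t,t',d,d'$. A deterministic algorithm computes, in time $n\cdot\operatorname{poly}(m,\log(nW))$, an equilibrium $x'$ of $\Gamma(t',d')$ with*
$$\|(t'+\ell(x'))-(t+\ell(x))\|_1\le\|t'-t\|_1+\|d'-d\|_1.\tag{2}$$
*In particular:*

1. *An exact equilibrium of every polymatroid game with regular costs can be computed in time $n\cdot\operatorname{poly}(m,\log(n\delta))$.*
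2. *The loads satisfy $\|\ell(x')-\ell(x)\|_1\le2\|t'-t\|_1+\|d'-d\|_1$.*

Statement 1 is the case $t=t'=0$, $d=0$, $x=0$. Statement 2 follows from (2) by the triangle inequality, and for $n=1$ it is the sensitivity bound of [1]. For demand increases alone, the existence of a nearby equilibrium is implicit in the algorithm of [1].

For the second result, let $\bar B_i$ be the real polytope given by the constraints of $B_i(d_i)$. In the atomic splittable game, player $i$ chooses $x_i\in\bar B_i$ and pays $\sum_e x_{i,e}\,c_{i,e}(\ell_e(x))$. In an *ε-equilibrium*, no player can save more than ε by deviating.

**Theorem 2.** *Let the latencies $c_{i,e}:\mathbb R_{\ge0}\to\mathbb R$ be nondecreasing and convex. Suppose that at rational arguments they take rational values computable in polynomial time. Let $\Lambda\ge1$ bound their absolute values and Lipschitz constants on $[0,n\delta]$.*

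*(a) An ε-equilibrium can be computed in time polynomial in the input size and $\log(\Lambda/\varepsilon)$.*

*(b) Suppose also that on $[0,n\delta]$ each derivative $c'_{i,e}$ exists, is at least $1/\Lambda$, and is $\Lambda$-Lipschitz. Then a profile within distance ε of the exact equilibrium in every coordinate can be computed within the same kind of time bound.*

Both theorems rest on a general search result. Let $Z$ map a product $\prod_eG_e\subseteq\mathbb R^E$ into $\mathbb R^E$, and write $Z_T=\sum_{e\in T}Z_e$. Call $Z$ a **substitutes map** if raising one coordinate $e$ of the argument

* does not decrease $Z_h$ for any $h\ne e$, and
* does not increase the total $Z_E$.

**Theorem 3.** *Let $Z:\{0,\dots,N\}^E\to\mathbb Z^E$ be a substitutes map with $Z(0)>0\ge Z(N\mathbf 1)$. Suppose that $Z_e(s+\chi_e)\ge Z_e(s)-1$ whenever $s_e<N$. Then $Z$ has a zero. One can be found with $O(m^7\log^3(mN))$ evaluations of $Z$ and $\operatorname{poly}(m,\log N)$ further time.*

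Section 6 gives a continuous version, for order-preserving ℓ₁-nonexpansive maps. For general ℓ₁-contractions, polynomially many queries were known to suffice, but without a polynomial time bound [9]. Polynomial time is known for ℓ_p with even $p$ [10], and for ℓ_∞ by work of OpenAI, presented in [11]. We use none of these results.

### 1.4 Method and credit

We keep a coarse product grid and find a cell on whose corners $Z$ averages to zero. Such a cell either gives a zero of $Z$ or correctly brackets at least one coordinate of a fixed unknown zero. We then bisect all its sides and repeat.

Fan and Kim [12] use a refinement argument of this kind in their polynomial algorithm for ARRIVAL. Their map is a sum of explicit univariate periodic routing maps, so their coarse problem is linear on each cell. Our maps are nonseparable oracles, and a cell has $2^m$ corners. The main new steps are Lemma 2, which solves the coarse problem in this generality, and the exact reduction from games in Section 4.

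The stationary distribution in Lemma 2 resembles the one used for correlated equilibria in [13]. The path in Section 2.2 is an ascending auction in the style of Kelso and Crawford [14]. The link between order preservation and ℓ₁ estimates goes back to Crandall and Tartar [15].

### 1.5 Standard facts

Let $B(d)$ be a strategy set as above, with rank function $f$. Put
$$P(d)=\{y\in\mathbb N^E:\ y(U)\le f(U)\text{ for all }U,\ y(E)\le d\}.$$
We use the following facts; see [16, 17] for (F1)–(F3) and [18] for (F4).

* **(F1)** Every maximal vector of $P(d)$ lies in $B(d)$. If $y,y'\in B(d)$ and $y_e>y'_e$, there is $h$ with $y_h<y'_h$ such that $y-\chi_e+\chi_h$ and $y'+\chi_e-\chi_h$ both lie in $B(d)$.
* **(F2)** A vector $y\in B(d)$ minimizes a separable discrete convex function over $B(d)$ if and only if no feasible exchange $y-\chi_e+\chi_h$ has smaller value.
* **(F3)** The real polytope given by the constraints of $B(d)$, intersected with a box with integral corners, has integral vertices.
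* **(F4)** An optimal vertex of a linear program over a nonempty rational polytope can be found in polynomial time. Membership in $P(d)$ can be tested in polynomial time by submodular function minimization.

## 2. Zeros of substitutes maps

**Lemma 1 (cut inequality).** *Let $Z$ be a substitutes map. If $s\ge s'$ on $T$ and $s\le s'$ on $E\setminus T$, then $Z_T(s)\le Z_T(s')$.*

*Proof.* Raising a coordinate outside $T$ does not decrease $Z_T$. Raising a coordinate in $T$ does not increase $Z_T=Z_E-Z_{E\setminus T}$. Pass from $s'$ to $s$ one coordinate at a time. ∎

### 2.1 Finding a balanced cell

A *grid* is a product $G=\prod_eG_e$ of finite sets of rationals with $|G_e|\ge2$. Its least and greatest points are $\min G$ and $\max G$. A *cell* $[a,b]$ is given by consecutive elements $a_e<b_e$ of $G_e$ for each $e$. Its *corners* are the points of $\prod_e\{a_e,b_e\}$.

For a probability distribution $\mu$ on grid points, write $Z(\mu)=\sum_v\mu_vZ(v)$. Call a cell **balanced** if there are distributions $\mu^+$ and $\mu^0$ on its corners with
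$$Z(\mu^+)>0\qquad\text{and}\qquad Z(\mu^0)=0.$$

**Lemma 2.** *Let $Z:G\to\mathbb Q^E$ be a substitutes map with $Z(\min G)>0\ge Z(\max G)$. One can find a balanced cell, together with $\mu^+$ and $\mu^0$ of support size at most $m+1$. The time is polynomial in $\sum_e|G_e|$ and in the maximum encoding length $\beta$ of a grid point or a value of $Z$.*

*If $Z$ has integer entries of absolute value at most $N$, the algorithm makes $O\big(m^4\log(mN)\sum_e|G_e|\big)$ evaluations.*

*Proof.* Put $z=Z(\min G)$. For $V\subseteq G$, define the polytope
$$\Pi(V)=\Big\{(\mu,\tau)\in\mathbb R_{\ge0}^V\times\mathbb R_{\ge0}:\ \sum_v\mu_v=1,\ \ \sum_v\mu_vZ(v)=\tau z\Big\}.$$
There are $m+1$ equations, so a vertex has at most $m+1$ nonzero entries. By Cramer's rule, a vertex has encoding length $\operatorname{poly}(m,\beta)$, and its nonzero entries are at least $1/\Delta$, where $\log\Delta=\operatorname{poly}(m,\beta)$. In the integer case we may take $\Delta=(m+1)!\,N^m$. These bounds do not depend on $V$.

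**The algorithm.** We maintain a cell $[a,b]$ and a vertex $(\mu,\tau)$ of some $\Pi(V)$, such that $\tau>0$ and $\mu$ is supported on corners of the cell. We start with the lowest cell, the point mass at $\min G$, and $\tau=1$.

For a distribution $\nu$ on corners of the current cell, let $q_e(\nu)$ be the probability that $v_e=a_e$. Repeat whichever of the following two steps applies.

*Advance: $q_e(\mu)=0$ for some $e$.* Every support point then has $v_e=b_e$. If $b_e=\max G_e$, the substitutes property would give $\tau z_e=Z_e(\mu)\le Z_e(\max G)\le0$, which is false. So we can replace $[a_e,b_e]$ by the next interval of $G_e$. The distribution $\mu$ is supported on corners of the new cell.

*Push: $q_e(\mu)>0$ for all $e$.* For a corner $v$, let $v^e$ be $v$ with coordinate $e$ set to $b_e$. Let $V$ consist of all $v$ and $v^e$ with $v\in\operatorname{supp}\mu$ and $e\in E$. Thus $|V|\le(m+1)^2$. Minimize the last coordinate over $\Pi(V)$.

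* If the minimum is $0$, stop. Return the cell, $\mu^+=\mu$, and the distribution $\mu^0$ of an optimal vertex.
* Otherwise, replace $(\mu,\tau)$ by a vertex $(\nu,\tau')$ of $\Pi(V)$ minimizing the linear function $\sum_e q_e(\nu)/q_e(\mu)$. Necessarily $\tau'>0$.

**Claim.** *In a push that does not stop, this second minimum is at most $m-1$.*

Let $\mu^e$ be the image of $\mu$ under $v\mapsto v^e$, and put $A^e=Z(\mu^e)-Z(\mu)$. Since $Z$ is a substitutes map, $A^e_h\ge0$ for $h\ne e$, and $A^e(E)\le0$. Set $\lambda_e=-A^e(E)/z(E)\ge0$.

The matrix $M$ whose $e$-th row is $A^e+\lambda_ez$ has nonnegative off-diagonal entries and zero row sums. Hence $I+\alpha M$ is a stochastic matrix for small $\alpha>0$. A stationary distribution $\theta$ of it satisfies
$$\sum_e\theta_e(A^e+\lambda_ez)=0.$$
Let $\nu=\sum_e\theta_e\mu^e$ and $\lambda=\sum_e\theta_e\lambda_e$. Then $Z(\nu)=(\tau-\lambda)z$.

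If $\tau-\lambda\le0$, then $Z$ would average to zero under some convex combination of $\mu$ and $\nu$, and the push would have stopped. Therefore $(\nu,\tau-\lambda)\in\Pi(V)$.

Finally, $q_e(\mu^e)=0$, and $q_e(\mu^h)=q_e(\mu)$ for $h\ne e$. Thus
$$\sum_e\frac{q_e(\nu)}{q_e(\mu)}=\sum_e(1-\theta_e)=m-1,$$
which proves the claim.

**Running time.** By the claim and the AM–GM inequality, a push that does not stop multiplies $\prod_eq_e(\mu)$ by at most $(1-1/m)^m<1/2$. Before any push, this product lies in $[\Delta^{-m},1]$, because $(\mu,\tau)$ is a vertex. So there are at most $m\log_2\Delta+1$ consecutive pushes.

The cell only moves upward, so there are fewer than $\sum_e|G_e|$ advances. Each push uses at most $(m+1)^2$ evaluations and solves two linear programs of size $\operatorname{poly}(m,\beta)$. Both bounds follow. ∎

### 2.2 A balanced cell brackets a coordinate

Let $Z$ be as in Theorem 3. We first construct a zero by a possibly very long path, which is used only in the analysis.

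Start at $w=0$, where $Z(w)\ge0$. While $Z(w)\ne0$, choose $e$ with $Z_e(w)\ge1$ and move to $w+\chi_e$. This move stays in the box, since $w_e=N$ would imply $Z_e(w)\le Z_e(N\mathbf1)\le0$. It also preserves $Z\ge0$, since $Z_e$ drops by at most one and no other coordinate drops. The path therefore ends at a zero $s^*$. Fix this path and this zero.

**Lemma 3.** *Let $[a,b]$ be a balanced cell of any grid contained in $\{0,\dots,N\}^E$. Then $b=s^*$, or $a_e<s^*_e<b_e$ for some $e$.*

*Proof.* Suppose that no $e$ satisfies $a_e<s^*_e<b_e$.

Let $S=\{e:s_e^*\le a_e\}$. Every corner $v$ satisfies $v\ge s^*$ on $S$ and $v\le s^*$ off $S$. Lemma 1 gives $Z_S(v)\le0$, and so $Z_S(\mu^+)\le0$. Since $Z(\mu^+)>0$, the set $S$ is empty. Hence $b\le s^*$.

Now let $T$ be the set of all $e$ such that $v_e<s^*_e$ for some $v\in\operatorname{supp}\mu^0$. Every support point $v$ satisfies $v\le s^*$ on $T$ and $v=s^*$ off $T$. By Lemma 1, $Z_T(v)\ge0$. Since $Z_T(\mu^0)=0$, we get
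$$Z_T(v)=0\quad\text{for all }v\in\operatorname{supp}\mu^0.\tag{3}$$

Suppose $T\ne\emptyset$. As $s^*$ is positive on $T$, the fixed path has a last step $w\to w+\chi_e$ with $e\in T$. At this step,
$$Z_T(w)\ge1,\qquad w=s^*-\chi_e\ \text{ on }T,\qquad w\le s^*\ \text{ off }T.$$
Choose $v\in\operatorname{supp}\mu^0$ with $v_e<s^*_e$. Then $w\ge v$ on $T$ and $w\le v$ off $T$. Lemma 1 gives $Z_T(v)\ge Z_T(w)\ge1$, contradicting (3).

Thus $T=\emptyset$, and $\mu^0$ is the point mass at $s^*$. In particular $s^*$ is a corner, so $s^*\le b$. Hence $b=s^*$. ∎

### 2.3 Proof of Theorem 3

The hypotheses give
$$Z_e(0)-s_e\le Z_e(s)\le Z_e(N\mathbf1)+N-s_e,$$
so all entries of $Z$ have absolute value at most $N$.

Start with $G_e=\{0,N\}$ for every $e$, and repeat the following round.

1. Apply Lemma 2 to the restriction of $Z$ to $G$, obtaining a balanced cell $[a,b]$.
2. If $Z(b)=0$, return $b$.
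3. Otherwise, add $\lfloor(a_e+b_e)/2\rfloor$ to $G_e$ for every $e$.

In a round that does not return, Lemma 3 gives a coordinate $e$ with $a_e<s_e^*<b_e$. After this round, either $s^*_e\in G_e$, or the interval of $G_e$ containing $s^*_e$ has length at most $\lceil(b_e-a_e)/2\rceil$. Grid points are never removed, and an interval of length one has no integer in its interior. So each coordinate plays this role at most $\lceil\log_2N\rceil$ times.

There are therefore at most $m\lceil\log_2N\rceil+1$ rounds, and $\sum_e|G_e|=O(m^2\log(mN))$ throughout. Lemma 2 now gives the stated bounds. ∎

## 3. Greedy bases

Fix one rank function $f$, an integer $\delta\ge1$, and a demand $d\le\min\{\delta,f(E)\}$.

A *key system* $\kappa$ assigns distinct elements $\kappa_e(k)$ of a linearly ordered set to the pairs $(e,k)\in E\times\{1,\dots,\delta\}$, with $\kappa_e(1)<\dots<\kappa_e(\delta)$ for each $e$. Call $y\in B(d)$ *κ-optimal* if
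$$\kappa_e(y_e)<\kappa_h(y_h+1)\quad\text{whenever }e\ne h\text{ and }y-\chi_e+\chi_h\in B(d).$$

The next lemma collects classical properties of the greedy algorithm. Parts (b) and (c) are ordinal versions of the sensitivity steps in [1]. We include a proof because we need consistent tie-breaking.

**Lemma 4.**

*(a) There is a unique κ-optimal vector $y^\kappa(d)$. It can be computed in time $\operatorname{poly}(m,\log\delta)$ using comparisons of keys.*

*(b) If $d\le d'\le\min\{\delta,f(E)\}$, then $y^\kappa(d)\le y^\kappa(d')$. Hence $\|y^\kappa(d')-y^\kappa(d)\|_1=d'-d$.*

*(c) Suppose a key system $\kappa'$ arises from $\kappa$ by raising a single key of resource $e$. Then $y^{\kappa'}(d)-y^\kappa(d)$ is $0$ or $\chi_h-\chi_e$ for some $h\ne e$.*

*Proof.* **Existence and (b).** Start with $y=0$ and scan all pairs in increasing order of key. Accept $(e,k)$, and add $\chi_e$ to $y$, if $y+\chi_e\in P(d)$. Otherwise reject it.

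Since $P(d)$ is down-closed, a rejection on $e$ forces all later pairs on $e$ to be rejected. So the accepted pairs on $e$ are $(e,1),\dots,(e,y_e)$. At the end, each $e$ has had a rejection or has $y_e=\delta\ge d$. Thus $y$ is maximal in $P(d)$, and $y\in B(d)$ by (F1).

Suppose that $y-\chi_e+\chi_h\in B(d)$ and $\kappa_h(y_h+1)<\kappa_e(y_e)$. When $(h,y_h+1)$ was scanned, the current vector was at most $y-\chi_e$. The pair would then have been accepted, a contradiction. Hence $y$ is κ-optimal.

The scans for $d$ and $d'$ agree until $d$ pairs have been accepted. Together with uniqueness, this proves (b).

**Uniqueness and (c).** Let $\kappa\le\kappa'$ be key systems, with optimal vectors $y$ and $y'$. Suppose $y_u>y'_u$ for some resource $u$. Choose $h$ for $u$ by (F1). The two optimality conditions give
$$\kappa_u(y_u)<\kappa_h(y_h+1)\le\kappa'_h(y'_h)<\kappa'_u(y'_u+1).$$
It follows that $\kappa_u(j)<\kappa'_u(j)$ for every $j$ with $y'_u<j\le y_u$.

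If $\kappa=\kappa'$, no such $u$ exists, so $y=y'$. If only one key of $e$ was raised, then $u=e$ and $y_e-y'_e=1$. Since $y(E)=y'(E)$, this proves (c).

**Running time.** Call a resource *closed* after its first rejection, and *open* before it. We jump from one closing to the next.

For an unscanned pair $(e,k)$ with $e$ open, let $y[e,k]$ be the vector obtained by accepting all unscanned pairs of open resources with key at most $\kappa_e(k)$. It can be computed by one binary search on each open resource, and it increases with the key.

The next closing occurs at the pair of least key with $y[e,k]\notin P(d)$. We find this pair by a binary search over $k$ for each open $e$, using (F4). We then set $y=y[e,k]-\chi_e$ and close $e$. If no such pair exists, all remaining pairs of open resources are accepted. There are at most $m$ closings. ∎

## 4. Proof of Theorem 1

We construct a substitutes map whose zeros give equilibria of $\Gamma(t',d')$. Each resource announces a load, and players respond as if they could not influence it. Raising an announced load by one could change the responses by many units. We therefore pass each increase to one unit of one player at a time.

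### 4.1 Marginal costs in terms of total load

For $k\ge1$ and $L\in\mathbb Z$, put
$$g_{i,e}(k,L)=C^-_{i,e}\big(k;\max\{L-k,0\}\big).$$
This function is nondecreasing in $L$ by the first inequality in (1). It is also nondecreasing in $k$. For $L\ge k+1$, the inequality $g_{i,e}(k,L)\le g_{i,e}(k+1,L)$ is the second inequality in (1). For $L\le k$, it follows from both inequalities with $u=0$.

By (1), each cost is discrete convex in its first argument. So by (F2), a profile $y$ with total load $L$, background included, is an equilibrium if and only if
$$g_{i,e}(y_{i,e},L_e)\le g_{i,h}(y_{i,h}+1,L_h+1)\tag{4}$$
for every player $i$ and every feasible exchange $y_i-\chi_e+\chi_h$ with $e\ne h$.

### 4.2 The map

Let $x$ be the given equilibrium of $\Gamma(t,d)$. In this section, let $\delta$ be the maximum of $1$ and all entries of $d$ and $d'$. Put $D=n\delta$.

Each resource $e$ has $D$ *slots* $(i,k)$, where $1\le i\le n$ and $1\le k\le\delta$. A slot is *used* if $k\le x_{i,e}$. List the unused slots first and the used slots second. Within each group, order them by increasing $i$, and for equal $i$ by decreasing $k$.

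Let $\pi_e(i,k)\in\{1,\dots,D\}$ be the position of $(i,k)$ in this list. For fixed $i$, it decreases with $k$. It can be computed from prefix sums of the numbers $x_{i,e}$, without writing out the list.

Given $s\in\mathbb N^E$, define integers $p_e=p_e(s)\ge-1$ and $r_e=r_e(s)$ by
$$s_e=(D+1)(p_e+1)+r_e,\qquad0\le r_e\le D.$$
We say that slot $(i,k)$ of $e$ *perceives* the load
$$L_e^s(i,k)=p_e+\mathbf 1[\pi_e(i,k)\le r_e].$$
Give player $i$ the lexicographically ordered keys
$$\kappa^{s}_{i,e}(k)=\Big(g_{i,e}\big(k,L^s_e(i,k)\big),\ \mathbf 1[k>x_{i,e}],\ e,\ k\Big).$$
The perceived load is nondecreasing in $k$, so these keys form a key system. Let $y_i(s;d_i)$ and $y_i(s;d'_i)$ be its optimal vectors for the two demands. Define
$$Y(s)=\sum_i y_i(s;d_i'),\qquad Z(s)=t'+Y(s)-p(s).$$

Consider raising $s_e$ by one. There are two cases.

* If $r_e<D$, then $p$ is unchanged and exactly one slot perceives a higher load. One key of one player rises or stays the same. By Lemma 4(c), both $Y$ and $Z$ change by $0$ or by some $\chi_h-\chi_e$.
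* If $r_e=D$, then $p_e$ rises by one and no perceived load changes. So $Y$ is unchanged, and $Z$ changes by $-\chi_e$.

Hence $Y$ and $Z$ are substitutes maps on $\mathbb N^E$, and $Z_e(s+\chi_e)\ge Z_e(s)-1$.

Set $N=(D+1)(D+\|t'\|_\infty+1)$. Since $p(0)=-\mathbf1$, we have $Z(0)>0$. Since $p_e(N\mathbf1)=D+\|t'\|_\infty$ and $Y_e\le D$, we have $Z(N\mathbf1)\le0$.

Theorem 3 therefore finds a zero $s$ of $Z$. Each evaluation of $Z$ takes $n$ applications of Lemma 4(a), and $\log N=O(\log(nW))$. The total time is $n\cdot\operatorname{poly}(m,\log(nW))$. We output
$$x'_i=y_i(s;d'_i)\qquad(i=1,\dots,n).$$

### 4.3 The output is an equilibrium

Because $Z(s)=0$, the total load $t'+\ell(x')$ equals $p=p(s)$. Every slot of a resource $e$ perceives $p_e$ or $p_e+1$. For a feasible exchange $x'_i-\chi_e+\chi_h$, optimality with respect to the keys gives
$$
\begin{aligned}
g_{i,e}(x'_{i,e},p_e)
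&\le g_{i,e}\big(x'_{i,e},L^s_e(i,x'_{i,e})\big)\\
&\le g_{i,h}\big(x'_{i,h}+1,L^s_h(i,x'_{i,h}+1)\big)\\
&\le g_{i,h}(x'_{i,h}+1,p_h+1).
\end{aligned}
$$
This is (4), so $x'$ is an equilibrium of $\Gamma(t',d')$.

### 4.4 The sensitivity bound

Define $s^0\in\mathbb N^E$ by
$$p(s^0)=t+\ell(x),\qquad r_e(s^0)=D-\ell_e(x).$$
The number $r_e(s^0)$ is the number of unused slots of $e$. So at $s^0$, used slots perceive the true total load of $x$, and unused slots perceive one more.

Since $x$ satisfies (4), and the second key component breaks ties in favor of used slots, each $x_i$ is optimal for the keys at $s^0$. By uniqueness, $x_i=y_i(s^0;d_i)$. Consequently
$$Z(s^0)=t'-t+\sum_i\big(y_i(s^0;d_i')-y_i(s^0;d_i)\big),$$
and Lemma 4(b) gives
$$\|Z(s^0)\|_1\le\|t'-t\|_1+\|d'-d\|_1.\tag{5}$$

From $Z(s)=0$ we obtain
$$p(s)-p(s^0)=Z(s^0)+Y(s)-Y(s^0).$$
Let $T=\{e:s_e>s_e^0\}$. The left side is nonnegative on $T$ and nonpositive off $T$. Lemma 1, applied to $T$ and to its complement, gives
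$$Y_T(s)\le Y_T(s^0),\qquad Y_{E\setminus T}(s)\ge Y_{E\setminus T}(s^0).$$
Therefore
$$\|p(s)-p(s^0)\|_1\le Z_T(s^0)-Z_{E\setminus T}(s^0)\le\|Z(s^0)\|_1.$$
Together with (5), this proves (2). ∎

**Remark (exponentially many players).** Suppose the players are given as $n_0$ types with binary multiplicities. Number players of the same type consecutively, and start from $x=0$.

For each $s$ and $e$, there is a player $i_e$ such that all slots of earlier players perceive $p_e+1$ and all slots of later players perceive $p_e$. Cut the list of players at the type boundaries and on both sides of each $i_e$. This gives at most $n_0+2m$ blocks, and players in the same block have the same keys and the same response. An equilibrium, described by these blocks, can thus be computed in time $\operatorname{poly}(n_0,m,\log(n\delta))$.

## 5. Proof of Theorem 2

**Part (a).** We use packet discretization, as in [7]. Let $K=\lceil m\Lambda(1+\delta)/\varepsilon\rceil$. Consider the integer game with ranks $Kf_i$, demands $Kd_i$, and costs
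$$C_{i,e}(k;u)=\frac kK\,c_{i,e}\Big(\frac{k+u}K\Big).$$
With $\tilde c(j)=c_{i,e}(j/K)$, we have
$$K\,C^-_{i,e}(k;u)=\tilde c(k+u)+(k-1)\big(\tilde c(k+u)-\tilde c(k+u-1)\big).$$
Since $\tilde c$ is nondecreasing and convex, (1) holds. Compute an equilibrium by Theorem 1 and divide it by $K$. In the resulting profile, no player gains by deviating to a point of $\bar B_i\cap\frac1K\mathbb Z^E$.

By (F3), every point of $\bar B_i$ lies within ℓ₁-distance $m/K$ of such a point. A player's cost is $\Lambda(1+\delta)$-Lipschitz in her own strategy, in the ℓ₁-norm. So no deviation saves more than $m\Lambda(1+\delta)/K\le\varepsilon$.

**Part (b).** We show that for small $\eta$, every η-equilibrium is close to the exact equilibrium $x^*$. This equilibrium exists by Kakutani's theorem and is unique by [6].

For $L\in[0,n\delta]^E$, let $\bar y_i(L)$ be the minimizer over $\bar B_i$ of
$$Q_{i,L}(y)=\sum_e\Big(c_{i,e}(L_e)\,y_e+\tfrac12c'_{i,e}(L_e)\,y_e^2\Big).$$
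We need three properties of this map.

(i) *A strategy $y$ is a best response to the opponents' load $u$ if and only if $y=\bar y_i(y+u)$.* The player's cost and $Q_{i,y+u}$ are both convex, and they have the same gradient at $y$.

(ii) *The map $\bar y_i$ is $H$-Lipschitz in the ℓ₂-norm, where $H=\Lambda^2(1+\delta)$.* The function $Q_{i,L}$ is $(1/\Lambda)$-strongly convex, and its gradient is $\Lambda(1+\delta)$-Lipschitz in $L$. Adding the first-order optimality conditions for two values of $L$ gives the bound.

(iii) *The map $\bar y_i$ is a substitutes map.* For an integer $J\ge1$, apply Lemma 4 to the rank $Jf_i$, the demand $Jd_i$, and the keys
$$\Big(c_{i,e}(L_e)+\frac{k-1/2}{J}\,c'_{i,e}(L_e),\ e,\ k\Big),\qquad 1\le k\le J\delta.$$
By (F2), the optimal vector divided by $J$ minimizes $Q_{i,L}$ over $\bar B_i\cap\frac1J\mathbb Z^E$. By (F3) and uniqueness of the real minimizer, it converges to $\bar y_i(L)$ as $J\to\infty$.

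Raising $L_e$ weakly raises all keys of $e$. Raise them one at a time in decreasing order of $k$, so that every intermediate family is a key system. By Lemma 4(c), no coordinate other than $e$ decreases, and the total stays constant. Both properties pass to the limit.

Now let $x$ be an η-equilibrium, let $L=\ell(x)$, and let $\hat x_i$ be player $i$'s best response. Her cost is $(2/\Lambda)$-strongly convex in her own strategy, so $\|x_i-\hat x_i\|_2\le\sqrt{\Lambda\eta}$. By (i), $\hat x_i=\bar y_i(L+\hat x_i-x_i)$. By (ii),
$$\|x_i-\bar y_i(L)\|_2\le\zeta:=(1+H)\sqrt{\Lambda\eta}.$$

Put $\bar Y=\sum_i\bar y_i$ and $L^*=\ell(x^*)$. By (i), $x_i^*=\bar y_i(L^*)$, and so
$$L-L^*=\big(L-\bar Y(L)\big)+\big(\bar Y(L)-\bar Y(L^*)\big).$$
By (iii), we may apply Lemma 1 to $T=\{e:L_e>L^*_e\}$ and to its complement, exactly as in Section 4.4. This yields
$$\|L-L^*\|_1\le\|L-\bar Y(L)\|_1\le n\sqrt m\,\zeta.$$
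Using (ii) once more gives $\|x_i-x_i^*\|_2\le(1+Hn\sqrt m)\,\zeta$. This is at most ε for some $\eta$ with $\log(1/\eta)=O(\log(nm\delta\Lambda/\varepsilon))$. Apply part (a) with this $\eta$. ∎

## 6. Order-preserving ℓ₁-nonexpansive maps

Lemma 2 also gives a continuous counterpart of Theorem 3.

**Theorem 4.** *Let $F:[0,1]^m\to[0,1]^m$ be order-preserving and nonexpansive in the ℓ₁-norm. Suppose an oracle returns the exact value of $F$ at any rational point, as a rational vector of length polynomial in that of the query. For rational $\varepsilon\in(0,1)$, a point $v$ with $\|F(v)-v\|_1\le\varepsilon$ can be found in time polynomial in $m$ and the encoding length of ε.*

*Proof.* Put $\gamma=\varepsilon/(2m)$ and $\Phi=(1-\gamma)F+\gamma\mathbf1$. Then $\Phi$ is a $(1-\gamma)$-contraction of the cube, so it has a fixed point $v^*$.

Raising one coordinate of $v$ by $\alpha$ weakly raises every coordinate of $\Phi(v)$, by at most $\alpha$ in total. Hence $Z(v)=\Phi(v)-v$ is a substitutes map. It satisfies $Z(0)>0\ge Z(\mathbf1)$.

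Let $\eta$ be the largest power of $1/2$ that is at most $\gamma\varepsilon/(8m)$. Start with $G_e=\{0,1\}$. In each round, find a balanced cell by Lemma 2 and test every point of $\operatorname{supp}\mu^0$ for the required inequality. Then bisect each side of the cell that is longer than $\eta$.

An interval with $v_e^*$ in its interior is bisected at most $\log_2(1/\eta)$ times for each $e$. So within $m\log_2(1/\eta)+1$ rounds, we meet a cell $[a,b]$ in which $a_e<v^*_e<b_e$ implies $b_e-a_e=\eta$.

For this cell, let $\sigma_e=-1$ if $v^*_e\le a_e$, and $\sigma_e=1$ otherwise. Every corner $v$ satisfies $\langle\sigma,v^*-v\rangle\ge\|v^*-v\|_1-2m\eta$. Therefore
$$\langle\sigma,Z(v)\rangle=\langle\sigma,\Phi(v)-\Phi(v^*)\rangle+\langle\sigma,v^*-v\rangle\ge\gamma\|v^*-v\|_1-2m\eta.$$
The left side averages to zero under $\mu^0$. Hence some $v\in\operatorname{supp}\mu^0$ has $\|v-v^*\|_1\le2m\eta/\gamma\le\varepsilon/4$. For this point,
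$$\|F(v)-v\|_1\le\|F(v)-\Phi(v)\|_1+\|\Phi(v)-v\|_1\le m\gamma+2\|v-v^*\|_1\le\varepsilon.\qquad∎$$
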